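\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ktame}{K^{\mathrm{ta}}}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem*{Question}{Question}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{On the tame realization of stably inertially generated pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and $p$ a prime with $\mu_p\not\subset K$. Hajir, Larsen, Maire and Ramakrishna proved that every finitely generated, stably inertially generated pro-$p$ group is the Galois group of a tamely ramified extension of $K$ in which infinitely many primes split completely. We give a short proof. It uses no Shafarevich or Selmer groups, no governing fields and no separate first step. A single lifting proposition, deduced directly from the basic theorems of class field theory, provides the homomorphism, its surjectivity, its tameness and the split primes. It also allows the local behaviour to be prescribed at any finite set of primes.
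\end{abstract}

\maketitle

Fix a number field $K$ and a prime $p$ such that $K$ does not contain the group $\mu_p$ of $p$th roots of unity. In particular $p$ is odd. Write $\Ktame$ for the compositum of the finite tamely ramified extensions of $K$. This note concerns the following problem.

\begin{Question}
Which pro-$p$ groups are Galois groups over $K$ of subfields of $\Ktame$?
\end{Question}

We recall the earlier results that are closest to ours.

\smallskip
$-$ All finite $p$-groups occur. Over $\Q$ this is due to Scholz and Reichardt; see \cite[Chapter~2]{Serre}. Neukirch \cite{Neukirch} extended their method to number fields and to countably based groups of finite exponent, with prescribed completions at finitely many primes.

$-$ Hajir, Larsen, Maire and Ramakrishna \cite{HLMR} found a group-theoretic condition under which the method also works in infinite exponent. It holds, for example, for the principal congruence subgroups of $\mathrm{SL}_m(\Z_p)$.

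$-$ Maire, Min\'a\v c, Ramakrishna and T\^an \cite{MMRT} adapted the machinery of \cite{HLMR} to embedding problems for finite $p$-groups with local conditions, and applied it to Massey products.

\medskip
The condition of \cite{HLMR} is as follows. An element $y\neq 1$ of a pro-$p$ group $G$ is \emph{inertial} if
$$xyx^{-1}=y^{1+\lambda}\qquad\text{for some } x\in G \text{ and some } 0\neq\lambda\in\Z_p .$$
The group $G$ is \emph{stably inertially generated} if every term $P_k(G)$ of its $p$-central series is topologically generated by inertial elements. Our purpose is to give a simpler proof of their main theorem.

\begin{Theorem}[\cite{HLMR}]\label{A}
Every finitely generated, stably inertially generated pro-$p$ group is isomorphic to $\Gal(L/K)$ for a Galois extension $L/K$ with $L\subset\Ktame$ in which infinitely many primes of $K$ split completely.
\end{Theorem}

By an \emph{inertial series} of $G$ we mean a finite or infinite chain $G=H_0\supset H_1\supset\cdots$ of open normal subgroups with trivial intersection, such that each $H_n/H_{n+1}$ has order $p$ and is generated by the class of an inertial element $y_n$ of $G$. The groups of Theorem~\ref{A} have such a series. We prove the following more precise statement, in which $G_K$ is the absolute Galois group and $G_v$ is a decomposition group at $v$.

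\begin{Theorem}\label{B}
Let $G$ be a pro-$p$ group with an inertial series. Let $S$ be a finite set of primes of $K$, and let a homomorphism $\phi_v\colon G_v\to G$ be given for each $v\in S$. Then there is a surjective homomorphism $\rho\colon G_K\to G$ such that $\rho|_{G_v}=\phi_v$ for all $v\in S$, and $\rho(G_v)=1$ for infinitely many primes $v$.
\end{Theorem}

The outline is that of Scholz and Reichardt: lift from $G/H_n$ to $G/H_{n+1}$, then correct the lift by a character. From \cite{HLMR} we take the idea of keeping, at each prime, a local lift to the whole of $G$, called a local plan. The proof in \cite{HLMR} works with extensions unramified outside a finite set, which it enlarges one carefully chosen prime at a time. We never choose the ramified primes, and this shortens the argument in three places.

\begin{itemize}
\item \emph{Lifting.} We lift on $G_K$ and accept whatever ramification appears, even above $p$; the correction deals with it afterwards. The Hasse principle for the Brauer group then suffices. The Koch--Shafarevich bound for the Shafarevich group, and the auxiliary primes that make this group vanish \cite[\S1.1]{HLMR}, are not needed.
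\item \emph{Correcting.} We let the correcting character ramify at any prime that splits completely in a suitable field. Its existence then reduces to the injectivity of one map of compact groups. This replaces the five-term exact sequence and the choice of a Frobenius element in a governing field \cite[\S1.2]{HLMR}.
\item \emph{Starting and concluding.} The induction starts from the trivial group. Surjectivity, tameness and complete splitting are all imposed as local conditions. The separate base case built on a theorem of Gras \cite[\S2.1]{HLMR} and the Frattini argument disappear.
\end{itemize}

The individual devices are classical, and we indicate their sources as they occur. Our contribution is to arrange them so that nothing else is required. In \S\ref{one} we prove the two global statements that we need. In \S\ref{two} we combine them into the lifting step, Proposition~\ref{step}, and deduce both theorems.

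\medskip
\noindent{\bf Notations.} Homomorphisms of topological groups are continuous, and generation is topological.

$\bullet$ A \emph{prime} is a finite place $v$ of $K$. Its norm is $N(v)$, the completion at $v$ is $K_v$, and $U_v\subset K_v^\times$ is the unit group. We fix an embedding $\overline K\hookrightarrow\overline{K_v}$, which identifies $G_v=\Gal(\overline{K_v}/K_v)$ with a subgroup of $G_K=\Gal(\overline K/K)$.

$\bullet$ $J$ is the idele group of $K$, and $A=G_K^{ab}/(G_K^{ab})^p$.

$\bullet$ A \emph{character} is a homomorphism to $\Z/p$.

$\bullet$ $P_1(G)=G$ and $P_{k+1}(G)=\overline{P_k(G)^p[G,P_k(G)]}$.

\section{Two local-global principles}\label{one}

\subsection{Classical results}

The arithmetic input consists of four textbook facts.

\begin{itemize}
\item[(F1)] \emph{Reciprocity} (\cite{AT}, \cite[\S8.2]{NSW}). The Artin map $J\to A$ is continuous and has kernel $K^\times J^p$. (Indeed $J/K^\times\to G_K^{ab}$ is onto with divisible kernel.) On $K_v^\times$ it is induced by the local Artin map. The latter identifies the characters of $G_v$ with those of $K_v^\times$, and the unramified ones with those that vanish on $U_v$.
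\item[(F2)] \emph{The Albert--Brauer--Hasse--Noether theorem} (\cite[\S8.1]{NSW}). For a number field $k$, the map $\Br(k)\to\prod_w\Br(k_w)$ is injective, where $w$ runs over all places of $k$.
\item[(F3)] \emph{Density of split primes} (\cite[Chapter VII, \S13]{ANT}). The primes that split completely in a finite Galois extension $F/K$ have Dirichlet density $1/[F:K]$.
\item[(F4)] \emph{The tame relation} (\cite[Chapter 10]{Koch}). If $N(v)\equiv1\pmod p$, the maximal pro-$p$ quotient of $G_v$ has the pro-$p$ presentation $\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^{N(v)}\rangle$.
\end{itemize}

\subsection{Lifting through a central extension}

The first principle is well known; see \cite[Chapter~2]{Serre} or \cite[Chapter IV, \S10]{MM}. We include its proof.

\begin{lemm}\label{hasse}
Let $1\to\Z/p\to E\to Q\to1$ be a central extension of finite groups, and let $\rho\colon G_K\to Q$ be a homomorphism. If $\rho|_{G_v}$ lifts to $E$ for every prime $v$, then $\rho$ lifts to $E$.
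\end{lemm}

\begin{proof}
Let $\varepsilon\in H^2(G_K,\Z/p)$ be the class of the extension $E\times_QG_K$ of $G_K$. A lift of $\rho$ is a splitting of this extension, so we must show that $\varepsilon=0$. By hypothesis, $\varepsilon$ vanishes on each $G_v$, and hence on its conjugates.

Put $k=K(\mu_p)$. Over $k$ and its completions, $H^2(-,\Z/p)\cong H^2(-,\mu_p)$ is the $p$-torsion of the Brauer group. As $k$ has no real place, (F2) shows that $\varepsilon$ vanishes on $G_k$. Corestriction gives $[k:K]\,\varepsilon=0$, and $[k:K]$ is prime to $p$.
\end{proof}

\subsection{Global characters with given local components}

In this subsection $F/K$ is a finite Galois extension with nilpotent Galois group and with $\mu_p\subset F$. We fix a finite set $S$ of primes, and denote by $\Sigma$ the set of primes outside $S$ that split completely in $F$.

The next lemma is a form of the usual disjointness argument (compare \cite[\S1.4]{MMRT}). Apart from the parity of $p$, it is the only place where $\mu_p\not\subset K$ is used.

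\begin{lemm}\label{kummer}
If $a\in K^\times$ is a $p$th power in $K_v$ for every $v\in\Sigma$, then $a$ is a $p$th power in $K$.
\end{lemm}

\begin{proof}
Choose $\alpha\in\overline K$ with $\alpha^p=a$. The field $F(\alpha)$ is the splitting field of $X^p-a$ over $F$, so it is Galois over $K$. For $v\in\Sigma$, the field $K_v$ contains $\mu_p$ and a root of $X^p-a$, so $v$ splits completely in $F(\alpha)$. By (F3), $1/[F:K]\le1/[F(\alpha):K]$. Thus $\alpha\in F$.

Suppose that $a\notin K^{\times p}$. Then $X^p-a$ is irreducible and $[K(\alpha):K]=p$. A subgroup of prime index in a finite nilpotent group is normal, so $K(\alpha)/K$ is Galois and $\mu_p\subset K(\alpha)$. Hence $[K(\mu_p):K]$ divides both $p$ and $p-1$, contrary to $\mu_p\not\subset K$.
\end{proof}

\begin{prop}\label{char}
Given characters $\chi_v$ of $G_v$ for $v\in S$, there is a character $\chi$ of $G_K$, unramified outside $S\cup\Sigma$, such that $\chi|_{G_v}=\chi_v$ for all $v\in S$.
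\end{prop}

\begin{proof}
Regard
$$B=\prod_{v\in S}K_v^\times\ \times\prod_{v\notin S\cup\Sigma}U_v$$
as a subgroup of $J$, with component $1$ at the primes of $\Sigma$ and at the archimedean places. We claim that the map $B/B^p\to A$ induced by the Artin map is injective.

Let $b\in B$ have trivial image. By (F1), $b=aj^p$ with $a\in K^\times$ and $j\in J$. For $v\in\Sigma$ we have $1=b_v=aj_v^p$, so $a\in K^{\times p}$ by Lemma~\ref{kummer}. Every component of $b$ is therefore a $p$th power. Since a $p$th root of a unit is a unit, $b\in B^p$. This proves the claim.

The group $B/B^p$ is a product of finite groups, hence compact. It is thus identified with a closed subgroup of $A$. As $A$ is a compact abelian group killed by $p$, Pontryagin duality shows that every character of $B/B^p$ extends to $A$. Let $\chi$ be an extension of the character
$$b\longmapsto\sum_{v\in S}\chi_v(b_v),$$
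where $\chi_v$ is viewed on $K_v^\times$ by (F1). The local component of $\chi$ at $v\in S$ is $\chi_v$, and its local component at $v\notin S\cup\Sigma$ vanishes on $U_v$.
\end{proof}

\begin{rema}
Proposition~\ref{char} is a known variant of the Grunwald--Wang theorem. Statements of this kind are central in \cite{Neukirch}, and they are usually derived from Poitou--Tate duality, as in \cite[\S3]{SW}. A sharper one, with a single auxiliary prime, is \cite[Proposition 1.4]{HLMR}. Extending a character from a subgroup of the idele class group is the method used for the Grunwald--Wang theorem in \cite[Chapter X]{AT}.
\end{rema}

\section{Realization of groups with an inertial series}\label{two}

\subsection{Local plans}

Let $G$ be a pro-$p$ group and $H$ an open normal subgroup.

\begin{defi}
A \emph{local plan} at $v$ for a homomorphism $\rho\colon G_K\to G/H$ is a homomorphism $G_v\to G$ that lifts $\rho|_{G_v}$. We call $\rho$ \emph{locally liftable} if it has a local plan at every prime.
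\end{defi}

If $\rho$ is unramified at $v$, it has a local plan there. Indeed, the quotient of $G_v$ by inertia is $\widehat\Z$, so it is enough to lift the image of Frobenius. At the new ramified primes we use the following variant of the construction in \cite[\S2.5.2]{HLMR}.

\begin{lemm}\label{local}
Let $y\in G$ be inertial and let $H$ be an open normal subgroup of $G$. There is an integer $m\ge1$ such that, whenever $N(v)\equiv1\pmod{p^m}$, every homomorphism $G_v\to\langle yH\rangle\subset G/H$ lifts to $G$.
\end{lemm}

\begin{proof}
Write $xyx^{-1}=y^u$ with $u\in\Z_p$ and $u\ne1$. The elements $x^{p^t}yx^{-p^t}=y^{u^{p^t}}$ tend to $y$ as $t\to\infty$. Since $y\neq1$, reading this in $\langle y\rangle/\langle y^p\rangle\cong\Z/p$ gives $u\equiv1\pmod p$. By continuity, $x^cyx^{-c}=y^{u^c}$ for all $c\in\Z_p$.

Let $e=[G:H]$, so that $x^c\in H$ for $c\in e\Z_p$. As $p$ is odd, $1+p\Z_p$ is isomorphic to $\Z_p$. Its non-trivial closed subgroup $\{u^c: c\in e\Z_p\}$ is therefore $1+p^m\Z_p$ for some $m\geq1$. So if $N(v)\equiv1\pmod{p^m}$, there is $z\in H$ with
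$$zyz^{-1}=y^{N(v)}.$$
In the notation of (F4), a homomorphism $G_v\to\langle yH\rangle$ sends $\sigma$ to $y^iH$ and $\tau$ to $y^jH$ for some integers $i,j$. The assignment $\sigma\mapsto zy^i$, $\tau\mapsto y^j$ respects the relation $\sigma\tau\sigma^{-1}=\tau^{N(v)}$, and so defines a lift.
\end{proof}

\subsection{The lifting step}

\begin{prop}\label{step}
Let $H'\subset H$ be open normal subgroups of $G$ such that $H/H'$ has order $p$ and is generated by the class of an inertial element $y$. Let $\rho\colon G_K\to G/H$ be locally liftable, and fix local plans $\phi_v$ for $\rho$ at the primes $v$ of a finite set $S$. Then $\rho$ has a locally liftable lift $\rho'\colon G_K\to G/H'$ for which the $\phi_v$, $v\in S$, are still local plans.
\end{prop}

\begin{proof}
The group $C=H/H'\cong\Z/p$ is normal of order $p$ in the $p$-group $G/H'$, hence central. Reducing local plans modulo $H'$ shows that $\rho$ lifts to $G/H'$ at every prime. By Lemma~\ref{hasse} it has a global lift $\tilde\rho\colon G_K\to G/H'$.

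Enlarge $S$ so that it contains the primes above $p$ and the finitely many primes at which $\tilde\rho$ ramifies. At each added prime choose any local plan $\phi_v$ for $\rho$. For $v\in S$, both $\phi_v\bmod H'$ and $\tilde\rho|_{G_v}$ lift $\rho|_{G_v}$. As $C$ is central, there is a character $\chi_v\colon G_v\to C$ with
$$\phi_v\bmod H'=\chi_v\cdot\tilde\rho|_{G_v}.$$

Let $m$ be given by Lemma~\ref{local} for $y$ and $H'$. Let $M$ be the fixed field of $\ker\rho$, and put $F=M(\mu_{p^m})$. The group $\Gal(F/K)$ embeds in the product of a $p$-group and an abelian group, so it is nilpotent. Let $\chi\colon G_K\to C$ be given by Proposition~\ref{char} for $F$, $S$ and the $\chi_v$. Then $\rho'=\chi\cdot\tilde\rho$ is a homomorphism lifting $\rho$. It has a local plan at every prime $v$:
\begin{itemize}
\item If $v\in S$, then $\rho'|_{G_v}=\phi_v\bmod H'$.
\item If $v\notin S$ and $\chi$ is unramified at $v$, then $\rho'$ is unramified at $v$.
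\item Otherwise $v\nmid p$ and $v$ splits completely in $F$. Then $N(v)\equiv1\pmod{p^m}$ and $\rho(G_v)=1$. So $\rho'(G_v)\subset C=\langle yH'\rangle$, and Lemma~\ref{local} applies.\qedhere
\end{itemize}
\end{proof}

\subsection{The result}

It remains to iterate Proposition~\ref{step}. We obtain surjectivity by the standard device of prescribing Frobenius elements at split primes, as in the proof of \cite[Proposition 11]{SW}.

\begin{theo}[Theorem \ref{B}]\label{main}
If $G$ has an inertial series, then any homomorphisms $\phi_v\colon G_v\to G$, given for $v$ in a finite set $S$, are the restrictions of a surjection $\rho\colon G_K\to G$ that is trivial on $G_v$ for infinitely many $v$.
\end{theo}

\begin{proof}
Let $(H_n)$ be an inertial series, with inertial elements $y_n\in H_n$. We construct compatible locally liftable homomorphisms $\rho_n\colon G_K\to G/H_n$, together with finite sets $S=S_0\subset S_1\subset\cdots$ and local plans $\phi_v$ for $\rho_n$ at the primes $v\in S_n$. Once chosen, a plan $\phi_v$ is never changed.

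Since $G/H_0$ is trivial, there is nothing to do for $n=0$. Given $\rho_n$, use (F3) to find two distinct primes $r_n,s_n\notin S_n$ that split completely in the fixed field of $\ker\rho_n$. Let $\phi_{r_n}$ be trivial, and let $\phi_{s_n}$ be the unramified homomorphism sending Frobenius to $y_n$. Both take values in $H_n$, so they are local plans for $\rho_n$. Proposition~\ref{step}, applied to $S_{n+1}=S_n\cup\{r_n,s_n\}$, gives $\rho_{n+1}$.

The $\rho_n$ define a homomorphism $\rho\colon G_K\to\varprojlim G/H_n=G$, and $\rho|_{G_v}=\phi_v$ for every $v\in\bigcup_nS_n$. In particular the image of $\rho$, which is closed, contains all the $y_n$. These elements generate every quotient $G/H_n$, so $\rho$ is surjective. If the series is infinite, $\rho$ is trivial on $G_v$ for the infinitely many primes $v=r_n$. If it is finite, then $G$ is finite and (F3) provides infinitely many such primes.
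\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $G$ be finitely generated and stably inertially generated. The subgroups $P_k(G)$ are open and normal, with trivial intersection \cite[Proposition 1.16]{DDMS}. Each $P_k(G)/P_{k+1}(G)$ is a finite $\F_p$-vector space, central in $G/P_{k+1}(G)$, and by hypothesis it has a basis consisting of classes of inertial elements. Deleting the basis vectors one at a time gives a chain of subgroups from $P_k(G)$ down to $P_{k+1}(G)$, all normal in $G$ by centrality. These chains together form an inertial series.

Apply Theorem~\ref{main} with $S$ the set of primes above $p$ and every $\phi_v$ trivial, and let $L$ be the fixed field of $\ker\rho$. Then $\Gal(L/K)\cong G$, and infinitely many primes split completely in $L$. The primes above $p$ are among them. At any other prime, the ramification index in a finite subextension is a power of $p$, hence prime to the residue characteristic. Therefore $L\subset\Ktame$.
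\end{proof}

\begin{rema}
The construction of \cite{HLMR} adds at most one ramified prime at each step. Ours adds finitely many, and gives no bound on their number. Such a bound is not part of Theorem~\ref{A}.
\end{rema}

\end{document}
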